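# Exactly two limit cycles for the Holling III and IV predator–prey models, and five with an Allee effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gause predator–prey model with logistic prey and a generalized Holling response of type III or IV has at most two periodic orbits, counted with multiplicity, for all parameter values. The bound is sharp. It follows from a general criterion for Gause systems. With an Allee effect in the prey, the type IV model has at least five limit cycles on an open set of parameters, although its Hopf bifurcation has codimension at most three.

## 1. Introduction

Consider, for $x,y>0$,
$$\dot x=F(x)-y\,p(x),\qquad \dot y=y\,(c\,p(x)-d),\qquad p(x)=\frac{mx^k}{ax^2+bx+1},\tag{1.1}$$
where $a,c,d,m>0$ and $b>-2\sqrt a$. The response is of generalized Holling type IV if $k=1$ and of type III if $k=2$. Prey growth is either logistic, $F=rx(1-x/K)$, or has an Allee effect, $F=rx(K-x)(x-A)$. Here $r,K>0$ and $|A|<K$. The basic question is how many periodic orbits can coexist.

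### Previous results

For logistic growth and the type II response, the limit cycle is unique [Ch, KF].

For type IV, following [W, RX], Zhu, Campbell and Wolkowicz [ZCW] found a Bogdanov–Takens point of codimension three. Xiao and Zhu [XZ] proved that the Hopf codimension is two and that two limit cycles occur. Lamontagne, Coutu and Rousseau [LCR] obtained the corresponding local results for type III and conjectured a global bifurcation diagram. There are also counts in slow–fast limits [LZ, H] and uniqueness theorems for monotone sigmoid responses [ZWZ]. The preprint [O2] gives a finite bound for all polynomial fields of a given degree, but not its value.

The bound two was asserted, for larger families, in [BG, G]. Those papers pass from the cyclicity of the equilibrium to a global bound by the Wintner–Perko termination principle. That principle also allows a family of multiple cycles to end on a separatrix cycle or escape to infinity, and gives no bound on the multiplicity there. We therefore do not regard those arguments as proofs.

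For type IV with an Allee effect, Arsie, Kottegoda and Shan [AKS] proved that the Hopf codimension is exactly three and obtained three limit cycles. We know of no larger example for that model.

### New results

**Theorem 1.** *Let $F$ be logistic and $k\in\{1,2\}$. For all parameter values, (1.1) has at most two periodic orbits, counted with multiplicity. If two distinct orbits exist, the inner one repels and the outer one attracts.*

*If the enclosed equilibrium has positive trace, or if $k=2$ and $b\ge0$, there is at most one periodic orbit, and it is hyperbolic and attracting.*

By [XZ] and [LCR], the maximum is therefore exactly two for both types.

**Theorem 2.** *Let $F=rx(K-x)(x-A)$ and $k=1$. On an open set of parameters, containing points with $A>0$ and points with $A<0$, system (1.1) has a unique positive equilibrium surrounded by at least five limit cycles. At least three of them attract.*

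Thus local bifurcations do not determine the number of cycles in the model of [AKS]. We do not determine the exact maximum for that model.

### Method

We fit half-orbits by those of a quadratic model and transport the fit along the orbit. This strategy, and the use of the projective structure of the Riccati equation, come from OpenAI's work on quintic Liénard systems [O1]. Cao, Chen and Tang [CCT] developed it for $\dot x=y-F(x)$, $\dot y=-g(x)$.

Those papers treat the scalar equation $z'=\varphi(z)-v$. Predator–prey systems lead to $z'=\varphi(z)-e^v$, which needs a new model inequality (Proposition 4). We also weaken the convexity hypothesis so that it covers the Holling responses. We use no result of [O1] or [CCT].

Theorem 2 uses canard cycles, as in [DD]. The extra cycles come from unfolding an inflection point of the prey isocline.

## 2. A criterion for Gause systems

Dividing (1.1) by $p$ gives
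$$\dot x=G(x)-y,\qquad \dot y=y\,g(x),\tag{2.1}$$
with $G=F/p$ and $g=c-d/p$. In Sections 2–4, $G$ and $g$ are arbitrary smooth functions on an open interval containing $\alpha$, with $G(\alpha)>0$ and $(x-\alpha)g(x)>0$ for $x\neq\alpha$.

Put $y=e^v$ and $z=\int_\alpha^x g$. Let $x_L(z)\le\alpha\le x_R(z)$ be the inverse branches. The *profiles* are $\varphi_\sigma=G\circ x_\sigma$ for $\sigma=L,R$. They are continuous at $0$ and smooth for $z>0$. Their derivatives $\varphi_\sigma'=(G'/g)\circ x_\sigma$ are integrable at $0$.

**Theorem 3.**

* **(0)** *If $\varphi_R'<\varphi_L'$ on their common domain, (2.1) has no periodic orbit.*
* **(A)** *Suppose $\varphi_L''<0<\varphi_L'''$, and $\varphi_R'''<0$ wherever $\varphi_R''\le0$. Then there are at most two periodic orbits, counted with multiplicity. If there are two distinct ones, the inner repels and the outer attracts.*

*Under either of the following hypotheses there is at most one periodic orbit, and it is hyperbolic and attracting.*

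* **(B)** *$\varphi_R''<\kappa_*<\varphi_L''$ for a constant $\kappa_*$.*
* **(C)** *For a constant $\rho$, put $\psi_\sigma=(\varphi_\sigma'-\rho)/z$. Then $\psi_L<0<\psi_L'$, $\limsup_{z\to0}\varphi_L'<\rho$, and $\psi_R'<0$ wherever $\psi_R\le0$.*

### Arcs

On either side of $x=\alpha$, orbits satisfy
$$z'=\frac{dz}{dv}=\varphi(z)-y.\tag{2.2}$$
An *arc* is a solution on $[v_-,v_+]$ that is positive inside, vanishes at both ends, and has $y_-<\varphi(0)<y_+$. Subscripts $\pm$ denote endpoint values, and $[f]=f_+-f_-$.

Since $z''=\varphi'z'-y$, an arc has exactly one critical point, a maximum of height $h$. Each level is attained once with $z'\ge0$ and once with $z'\le0$. Hence
$$y_-<\varphi(z)<y_+\qquad(0\le z\le h).\tag{2.3}$$

Put $u=-v_-$ and define the *transition map* by $T(u)=v_+$. Arcs are nested, and a solution starting between two arcs is an arc. So the domain of $T$ is an open interval, and $du/dh>0$. The variational equation gives
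$$T'=\frac{\varphi(0)-y_-}{y_+-\varphi(0)}\,e^{I},\qquad I=\int_{v_-}^{v_+}\varphi'(z)\,dv.\tag{2.4}$$

The part of an arc above a level $s\in[0,h)$ is an arc of $\varphi(s+\cdot)$. Denote its endpoints by $v_\pm(s,h)$ and the corresponding transition map by $T_s$. At fixed $h$,
$$\partial_sv_\pm=\frac1{\varphi(s)-y_\pm},\qquad \partial_s\log T_s'=\Big[\frac{y}{(y-\varphi(s))^2}\Big].\tag{2.5}$$
These equations involve no derivative of $\varphi$. Thus $v_\pm$ and all their $h$-derivatives are continuous down to $s=0$.

A periodic orbit crosses each of the transversals $\{x=\alpha,\ y\gtrless G(\alpha)\}$ exactly once. Periodic orbits therefore correspond, with multiplicity, to zeros of
$$\Delta=T_R-T_L$$
on an interval. The return map is $T_L^{-1}\circ T_R$, so an orbit with $\Delta'<0$ attracts.

*Proof of (0).* We have $\varphi_R<\varphi_L$ for $z>0$. Suppose two arcs have the same endpoints. By (2.5) and comparison, $v_{\pm,R}(s)\ge v_{\pm,L}(s)$ up to $h=\min(h_R,h_L)$. If $h=h_R$, then at this level $y_{+,R}=\varphi_R(h)<\varphi_L(h)\le y_{+,L}$, a contradiction. If $h=h_L$, then $y_{-,R}\le\varphi_R(h)<\varphi_L(h)=y_{-,L}$, again a contradiction. ∎

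## 3. The model inequality

In this section
$$\varphi(z)=\varphi_0+\lambda z+\tfrac12\kappa z^2,\qquad \varphi_0>0,\quad \lambda,\kappa\in\mathbb R.$$
Put $Y=y-\varphi_0$, $n=y/Y$ and $v_0=\log\varphi_0$. Parametrize the arcs by $E=z(v_0)$, which ranges over an interval $(0,E_*)$. Let
$$\mu=\exp\Big(-\int_{v_0}^v\varphi'(z)\,dv\Big)=\frac1{\partial_Ez}.$$
Integrals without limits are taken over $[v_-,v_+]$ with respect to $v$. For $q(z)=c_0+c_1z+\frac12c_2z^2$ define
$$M_q(E)=\int q(z)\mu=c_0M_0+c_1M_1+c_2M_2.$$
When $\varphi$ is varied by $q$, the first variation of $T$ is
$$M_q/(Y_+\mu_+).\tag{3.1}$$

**Proposition 4.** *We have $M_1M_2'-M_2M_1'>0$. Let $B_1(E)$ and $B_2(E)$ be the unique constants for which $M_0-B_1M_1+B_2M_2$ and its derivative vanish at $E$. Then $B_1>0$, $B_2>0$ and $B_2'<0$.*

*Proof.* **Step 1: a mean height.** Let $\theta=\mu z'$, so that $\theta'=-y\mu$. Using $y=\varphi-z'$ and integrating by parts,
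$$U:=\int y\mu=[Y\mu]=\varphi_0M_0-\kappa M_2,\qquad N:=\int zy\mu=\int z'\theta=\varphi_0M_1+\lambda M_2.$$
Put $\bar z=N/U\in(0,h)$. We claim that
$$\bar z\,(\lambda+1-3n)/Y<2\quad\text{at both endpoints.}\tag{3.2}$$

Since $\varphi'$ is affine, $U\varphi'(\bar z)=-\int y\mu'=-\varphi_0[\mu]$. The ratio $[\mu]/[Y\mu]$ lies strictly between $1/Y_-$ and $1/Y_+$. Hence
$$\varphi'(\bar z)+n-1=\varphi_0\big(1/Y-[\mu]/U\big)$$
has the sign of $Y$ at each endpoint, as does $n$. It follows that the left side of (3.2) is less than
$$\bar z\,(\lambda+\varphi'(\bar z))/Y=2(\varphi(\bar z)-\varphi_0)/Y.$$
By (2.3), this is less than $2$.

**Step 2: the third derivative.** Put $\ell=c_2Y+\lambda c_1-\kappa c_0$. We claim that
$$M_q'''=\Big[\frac{\Pi}{Y^3\mu^2}\Big],\qquad \Pi=Y\ell-c_1y-c_0n(\lambda+1-3n).\tag{3.3}$$

Let $t=\int_{v_0}^v dv/\mu$. At fixed $v$ we have $\partial_E\mu=-\kappa t\mu$ and $\partial_Et=\kappa t^2/2$. Therefore
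$$\partial_E(q\mu)=q'-\kappa t\mu q,\qquad \partial_E^2(q\mu)=\frac{c_2}\mu-\kappa tq'+\frac{\kappa^2t^2\mu q}2,\qquad \partial_E^3(q\mu)=0.$$
At either endpoint, the total derivatives are
$$\frac{dv}{dE}=\frac1{Y\mu},\qquad \frac{d\mu}{dE}=-\kappa t\mu-\frac\lambda Y,\qquad \frac{dt}{dE}=\frac{\kappa t^2}2+\frac1{Y\mu^2}.$$
Thus
$$M_q'=\int\partial_E(q\mu)+\Big[\frac{c_0}Y\Big],\qquad M_q''=\int\partial_E^2(q\mu)+\Big[\frac{c_1}{Y\mu}-\frac{\kappa tc_0}Y-\frac{c_0y}{Y^3\mu}\Big].$$
Differentiate once more. All terms containing $t$ cancel, and (3.3) remains.

**Step 3: an oscillation argument.** Suppose $M_q(E)=0$ and $c_1<0$. Put
$$\delta=-c_1\bar z-c_0,\qquad w=q'(z)+\frac\kappa\mu\int_{v_-}^vq\mu\,dv.$$
Then $w=c_1$ at both ends. Since $c_2\varphi-\varphi'q'+\kappa q$ does not depend on $z$, differentiation gives $(\mu w)'=-\mu\ell$. Integration by parts, using $M_q=0$, gives
$$\int w=M_q'-c_0[1/Y],\qquad \int w\theta=c_0[\mu].$$

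Define $w^\pm=w+c_1z'/Y_\pm$. The function $w^\pm$ vanishes at $v_\pm$, is negative at $v_\mp$, and satisfies
$$(\mu w^\pm)'=-\mu\,(\ell+c_1y/Y_\pm).\tag{3.4}$$
The function $\theta$ is decreasing, with $\theta_\pm=-Y_\pm\mu_\pm$. Combining the two integrals above with $\int z'=0$ and $\int z'\theta=U\bar z$ gives
$$\int w^\pm\,|\theta-\theta_\mp|=|\theta_\mp|\,M_q'+\frac{U\delta}{|Y_\pm|}.\tag{3.5}$$
We draw two consequences.

*(i) $d\bar z/dE>0$.* Freeze $\bar z$ at its value at $E$ and take $M_q=\bar zU-N$. Then $c_1=-\varphi_0$, $\delta=0$ and $\ell=-\varphi'(\bar z)y$. By (3.4), $\mu w^-$ is strictly monotone, so it is negative inside the arc. By (3.5), $-U\,d\bar z/dE=M_q'<0$.

*(ii) If also $M_q'(E)=0$, $c_0>0$ and $\delta>0$, then $c_2>0$ and $M_q'''(E)>0$.* By (3.5), each $w^\pm$ is positive somewhere. So $(\mu w^\pm)'$ is positive at one point and negative at a later one. The function $\ell+c_1y/Y_\pm$ is affine in $y$, so it is negative at $v_-$ and positive at $v_+$. Hence
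$$Y\ell>-c_1y>0\quad\text{at both endpoints.}$$
In particular $[\ell]>0$, so $c_2>0$. By (3.2), at both endpoints
$$\Pi>y\,(-2c_1-2c_0/\bar z)=2y\delta/\bar z>0.$$
Now (3.3) gives $M_q'''>0$.

**Step 4: convexity.** By (i) we can write $M_2/U=f(\bar z)$. Under the scaling $E=\eta^2$, $v=v_0+\eta\tilde v$, $z=\eta^2\zeta$, equation (2.2) becomes $d\zeta/d\tilde v=-\varphi_0\tilde v+O(\eta)$. So $M_j/\eta^{2j+1}$ is analytic and positive at $\eta=0$. Thus $f(0+)=0$ and $f''>0$ near $0$.

Suppose $f''>0$ on $(0,\bar z)$. Freeze $\bar z$, $f$ and $f'$ at that point, and take
$$M_q=M_2-f'N+(\bar zf'-f)U.$$
This is $U$ times the difference between $f$ and its tangent line. Its coefficients satisfy
$$c_0=\varphi_0(\bar zf'-f)>0,\qquad c_1=-\varphi_0f'<0,\qquad \delta=\varphi_0f>0.$$
If $f''(\bar z)=0$, then (ii) gives $f'''(\bar z)>0$, which is impossible at a first zero. So $f''>0$ everywhere.

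Consequently
$$\varphi_0(M_1M_2'-M_2M_1')=U^2(\bar zf'-f)\,d\bar z/dE>0.$$
Also $B_1=-c_1/c_0>0$, $B_2=c_2/c_0>0$ and $M_q''(E)>0$. Differentiating the two equations that define $B_1,B_2$ gives
$$-B_1'M_1+B_2'M_2=0,\qquad -B_1'M_1'+B_2'M_2'=-M_q''/c_0<0.$$
Eliminating $B_1'$ gives $B_2'<0$. ∎

## 4. Proof of Theorem 3

### The quadratic fit

**Lemma 5.** *Fix $0<y_-<\varphi_0<y_+$. For each $\kappa$ there is a unique $\lambda(\kappa)$ for which the quadratic profile has an arc with these endpoints. Along this family, $d\lambda/d\kappa<0$, $dT'/d\kappa>0$, and $T'$ takes every positive value.*

*Proof.* Fix $\kappa$ and consider the solution starting at $(v_-,0)$. For very negative $\lambda$ it stays below $O(1/|\lambda|)$ and returns to $0$ before $v_+$. For large $\lambda$, its height is bounded away from $0$, so (2.3) forbids a return by $v_+$. Also by (2.3), arcs that return by $v_+$ have bounded height. Continuity gives $\lambda(\kappa)$, and comparison gives uniqueness.

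By (3.1), $d\lambda/d\kappa=-M_2/M_1$, and $dT'/d\kappa$ is a positive multiple of $M_1M_2'-M_2M_1'$. By (2.4), it remains to show that $I\to\pm\infty$ as $\kappa\to\pm\infty$.

By (2.3), $\kappa h^2$ is bounded, so $h\to0$. By (2.2), the bounded function $\varphi(z(v))$ then converges weakly to $e^v$. Its mean therefore stays a fixed distance from both its minimum and its maximum.

Let $R=\varphi'(z(v))$ and $R_*=\max|R|$. Since $R^2=2\kappa\varphi(z)+\text{const}$, we obtain $R_*\to\infty$ and $\int R^2\ge CR_*^2$ for a fixed $C>0$. Hence $\int|R|\ge CR_*$.

The set where $\kappa R<0$ consists of an initial interval of the ascending branch and a final interval of the descending branch. On one of them, $Rz'\le0$, so $z''\le-y_-$. On the other, $z'\le\min(0,\varphi_0-y)$ if $\kappa>0$, and $z'\ge\max(0,\varphi_0-y)$ if $\kappa<0$. As $h\to0$, both lengths tend to $0$. Thus $(\operatorname{sign}\kappa)I\ge(C-o(1))R_*\to\infty$. ∎

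Now let $\varphi$ be any profile, with an arc of height $h$, and let $0\le s<h$. By Lemma 5 there is a unique parabola
$$\varphi(s)+\lambda(z-s)+\tfrac12\kappa(z-s)^2$$
whose transition map at level $s$ has the same value and derivative as $T_s$ at this arc. We call $(\lambda,\kappa)(s,h)$ the *fit*. It is smooth for $s>0$, and it is continuous down to $s=0$ together with its $h$-derivatives. Put
$$P=\varphi'(s)-\lambda.$$

**Lemma 6.**

1. *On $(s,h)$, the function $\varphi'(z)-\lambda-\kappa(z-s)$ takes both signs or vanishes identically.*
2. *$\lambda_s=\kappa-B_1P$ and $\kappa_s=B_2P$, with $B_1,B_2$ evaluated on the fitted arc. In particular $P_s=\varphi''(s)-\kappa+B_1P$.*
3. *As $s\uparrow h$,*
$$\lambda\to\varphi'(h),\quad \kappa\to\varphi''(h),\quad \frac{P}{(h-s)^2}\to\frac4{35}\varphi'''(h),\quad \kappa_h\to\frac47\varphi'''(h).$$
4. *If $\varphi'''(h)\neq0$ and $P$ has the sign of $\varphi'''(h)$ on $(0,h)$, then so does $\kappa_h(0,h)$.*

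*Proof.* (1) The difference between the true and fitted arcs vanishes at both ends. It solves a scalar linear equation whose forcing is the difference of the two profiles along the true arc. So this forcing changes sign or vanishes. The profiles agree at $s$, and (1) follows. This argument also applies to piecewise smooth profiles.

(2) By (2.5), the $s$-derivatives of $v_\pm$ and $T_s'$ are the same for $\varphi$ and for its fitted parabola. Raising the base of that fixed parabola changes its three coefficients at the rate $(\lambda,\kappa,0)$. The coefficients of the moving fit change at the rate $(\varphi'(s),\lambda_s,\kappa_s)$. The difference $(P,\lambda_s-\kappa,\kappa_s)$ therefore changes neither $T$ nor $T'$ to first order. By (3.1), it equals $P\,(1,-B_1,B_2)$.

(3) Put $h=s+\eta^2$, $z=s+\eta^2\zeta$, $v=\log\varphi(s)+\eta\tilde v$, and
$$\lambda=\varphi'(s)+\eta^4\hat\lambda,\qquad \kappa=\varphi''(s)+\eta^2\hat\kappa.$$
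Both scaled equations are smooth perturbations of $d\zeta/d\tilde v=-\varphi(s)\tilde v$. Their right sides differ by $\eta^5(Q+O(\eta^2))$, where
$$Q=\varphi'''(s)\zeta^3/6-\hat\kappa\zeta^2/2-\hat\lambda\zeta.$$
After division by $\eta^5$, the two fitting equations are smooth at $\eta=0$. There they say that $\int Q\,d\tilde v$, taken along $\zeta=E-\varphi(s)\tilde v^2/2\ge0$, has a double zero at $E=1$.

The integral of $\zeta^j/j!$ is a fixed multiple of $E^{j+1/2}/\Gamma(j+\frac32)$. The resulting linear system is nonsingular, with solution $\hat\kappa=\frac47\varphi'''(s)$ and $\hat\lambda=-\frac4{35}\varphi'''(s)$. By the implicit function theorem, $\hat\lambda$ and $\hat\kappa$ are smooth in $(s,\eta)$. This proves (3).

(4) Differentiate the matching of $T$ with respect to $h$, and use the matching of $T'$. This gives $M_1\lambda_h+M_2\kappa_h=0$. Regard $B_2$ as a function of $(u,\varphi_0,\lambda,\kappa)$ and differentiate $\kappa_s=B_2P$. We obtain
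$$\partial_s\kappa_h=\gamma\,\kappa_h+P\,u_h\,\partial_uB_2,$$
where $\gamma=O(1+|\varphi'(s)|)$ is integrable at $s=0$. Here $u_h>0$, and $\partial_uB_2<0$ by Proposition 4. Integrating downward from the sign given by (3) proves (4). ∎

Write $\lambda_\sigma(u),\kappa_\sigma(u)$ for the fits of $\varphi_\sigma$ at $s=0$, and put $D=\kappa_R-\kappa_L$. By Lemma 5, at a zero of $\Delta$,
$$\operatorname{sign}\Delta'=\operatorname{sign}D=\operatorname{sign}(\lambda_L-\lambda_R).\tag{4.1}$$
At a multiple zero, the two fits coincide. Differentiating the matching of $T'$, and using $M_1\lambda_h+M_2\kappa_h=0$, then gives
$$\operatorname{sign}\Delta''=\operatorname{sign}D'.\tag{4.2}$$

### Proof of (A)

*Left side: $\kappa_L<0<\kappa_L'$.* By Lemma 6(3), $P>0$ near $s=h$. Suppose $P$ has a largest zero $s>0$. The function in Lemma 6(1) is strictly convex, vanishes at $s$, and takes both signs. So $\varphi''(s)<\kappa$, and $P_s<0$. This contradicts $P>0$ to the right of $s$.

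Hence $P>0$ on $(0,h)$. Lemma 6 gives $\kappa(0,h)<\varphi''(h)<0$ and $\kappa_h(0,h)>0$.

*Right side: if $\kappa_R<0$, then $\kappa_R'<0$.* There is a point $z_1$, possibly an endpoint of the domain, with $\varphi''>0$ before it and $\varphi''<0$ after it. From $z_1$ on, $\varphi'''<0$.

We use the following observation. Suppose $\kappa=0$ at a level $s>0$, and the endpoints at that level are joined by an arc of a convex, nonaffine profile that agrees with $\varphi$ near $s$. Then Lemma 6(1) gives $P<0$, so $\kappa_s<0$. Thus $\kappa$ cannot fall to zero at such a level as $s$ decreases.

If $h<z_1$, this gives $\kappa(0,h)\ge0$. By continuity the same holds for $h=z_1$. So assume $\kappa(0,h)<0$. Then $h>z_1$, and both $P$ and $\kappa$ are negative near $s=h$. Suppose one of them has a zero in $(0,h)$, and let $s_0$ be the largest such point.

If $P(s_0)=0$, then $\varphi''(s_0)>\kappa$. For $s_0\ge z_1$ this follows from Lemma 6(1) and strict concavity of $\varphi'$. For $s_0<z_1$ it follows from $\varphi''>0\ge\kappa$. Thus $P_s(s_0)>0$, contradicting $P<0$ to the right.

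Hence $\kappa(s_0)=0$ and $P(s_0)<0$. By Lemma 6(1), $\varphi'$ exceeds $\lambda(s_0)>\varphi'(s_0)$ somewhere in $(s_0,h)$. So $s_0<z_1$.

Above $s_0$, replace the profile and the arc by the fitted ones. The new profile is convex, and the arc below $s_0$ is unchanged. We have $\kappa>0$ just below $s_0$, so the observation gives $\kappa(0,h)\ge0$. This is a contradiction.

Therefore $P<0$ on $(0,h)$, and Lemma 6(4) gives $\kappa_h(0,h)<0$.

*Counting.* At a zero of $D$ we have $\kappa_R=\kappa_L<0$, so $D'<0$. Thus $D$ has at most one zero, where it passes from positive to negative. By (4.1), $\Delta$ has at most one zero in each of the intervals $\{D>0\}$ and $\{D<0\}$. These zeros are simple, and are repelling and attracting respectively.

If $\Delta$ vanishes at the zero of $D$, then $\Delta'=0$ and $\Delta''<0$ there by (4.2). A nearest zero on its left would have $\Delta'\le0$, and one on its right would have $\Delta'\ge0$. Both contradict (4.1), so the double zero is the only zero. ∎

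### Proof of (B)

On the right, $\kappa<\kappa_*$ near $s=h$. Suppose $s\ge0$ is the largest level with $\kappa=\kappa_*$. The function in Lemma 6(1) is then strictly decreasing and takes both signs. So $P>0$, and hence $\kappa_s>0$, just to the right of $s$. This is a contradiction.

Thus $\kappa_R<\kappa_*$, and likewise $\kappa_L>\kappa_*$. By (4.1), $\Delta'<0$ at every zero of $\Delta$. ∎

### Proof of (C)

Fix a periodic orbit. By (4.1), it suffices to prove $\lambda_L<\rho\le\lambda_R$. Put $\iota=\lambda-s\kappa$. Then
$$\iota_s=-(B_1+sB_2)P,\qquad \iota\to\rho-h^2\psi'(h)\quad(s\uparrow h).$$
Where $\iota=\rho$, the function in Lemma 6(1) equals $z(\psi(z)-\kappa)$.

On the left, $\iota<\rho$ near $h$. Suppose $s\ge0$ is the largest level with $\iota=\rho$. Then $P<0$ just to the right of $s$. For $s>0$ this follows from Lemma 6(1) and $\psi_L'>0$. For $s=0$ it follows from the limsup hypothesis. So $\iota_s>0$ there, a contradiction. Hence $\lambda_L<\rho$.

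For any arc, (2.5) gives
$$C(s):=\int_{v_-(s)}^{v_+(s)}(y-\varphi(s))\,y^{-\rho}dv=\int_s^h(\varphi'(z)-\rho)\int_{v_-(z)}^{v_+(z)}y^{-\rho}\,dv\,dz.\tag{4.3}$$
The two sides have the same $C(0)$, and it is negative because $\psi_L<0$. On the right, $\varphi'-\rho$ can change sign only from positive to negative. So on that side $C(s)<0$ for all $s<h$, and $\psi_R(h)<0$. In particular $\iota>\rho$ near $h$.

Suppose $s>0$ is the largest level with $\iota=\rho$. Applying (4.3) to the fitted arc shows that $\kappa<0$. Then $\psi_R-\kappa$ can cross zero only downward, and Lemma 6(1) gives $P(s)>0$. So $\iota_s<0$, a contradiction. Hence $\lambda_R\ge\rho$. ∎

## 5. Proof of Theorem 1

Assume a periodic orbit exists. At its extreme values of $x$ we have $\ddot x=-yg(x)\ne0$. So $g<0$ at its leftmost point and $g>0$ at its rightmost point.

The function $x^kg$ is a polynomial of degree at most two, and it is negative at $0$. Hence
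$$g=C_0\,\xi X/x^k,\qquad \xi=x-\alpha,\qquad X=1-\tau x,$$
with $C_0,\alpha>0$ and $X_0:=1-\tau\alpha>0$. Every periodic orbit lies in $\{x>0,\ X>0\}$ and crosses $x=\alpha$ from left to right, so $G(\alpha)>0$. Thus Theorem 3 applies.

Comparing coefficients gives $\tau=a\alpha>0$ if $k=1$, and $1+\tau\alpha=-b\alpha$ if $k=2$. In both cases $x^kG'$ is a cubic with negative leading coefficient.

### Type IV, and type III with $b<0$

Expand that cubic in the basis $\xi^3,\xi^2,\xi X,X$. This gives
$$\frac{G'}g=\rho-e_3\frac{\xi^2}X+e_2\frac\xi X-\frac{e_0}\xi,\qquad e_3>0.\tag{5.1}$$
The trace $G'(\alpha)$ has the sign of $-e_0$. Since $d/dz=g^{-1}d/dx$, on both sides we have $\varphi''=-\omega\Phi$, where
$$\omega=\frac{x^k(X+X_0)}{C_0X^3},\qquad \Phi=e_3-\frac{e_2X_0+e_0X^2/\xi^2}{\xi(X+X_0)}.$$

We have $\omega'>0$. Indeed,
$$\frac{\omega'}\omega=\frac kx+\frac{3\tau}X-\frac\tau{X+X_0},$$
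which is positive if $\tau\ge0$. Otherwise $k=2$ and $\gamma:=-1/\tau>\alpha$. The expression is then a positive multiple of $(\gamma-\alpha)x+2\gamma(\alpha+2\gamma)$.

**Case 1: $e_0\ge0$, $e_2\ge0$.** Since $(\xi(X+X_0))'=2X>0$ and $(X/\xi)'<0$, we have $\Phi'\ge0$ on each side. The inequality is strict unless $\Phi\equiv e_3$. So $(\omega\Phi)'>0$ wherever $\Phi\ge0$. On the left, $\Phi>0$. As $\varphi'''=-(\omega\Phi)'/g$, hypothesis (A) holds.

**Case 2: $e_0\ge0$, $e_2<0$.** The term $-e_3\xi^2/X$ vanishes at $z=0$ and has $z$-derivative $-e_3\omega$. At equal $z$ it is therefore smaller on the right. The sum of the last two terms of (5.1) is negative on the right and positive on the left. So (0) holds.

**Case 3: $e_0<0$, $e_2\le0$.** Here $\Phi>e_3$ on the right and $\Phi<e_3$ on the left. So (B) holds with $\kappa_*=-e_3\omega(\alpha)$.

**Case 4: $e_0<0$, $e_2>0$.** Write $\varphi'-\rho=R_0+|e_0|/\xi$, where $R_0$ vanishes at $z=0$. Apply Case 1, with $e_0=0$, to $R_0$.

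On the left, $R_0$ is decreasing and strictly convex in $z$. So $R_0/z$ is negative with positive derivative. The same holds for $|e_0|/(\xi z)$, and $\varphi_L'(0+)=-\infty$.

On the right, $R_0$ increases up to some $z_1\ge0$ and is decreasing and concave afterwards. If $\psi_R(z)\le0$, then $R_0(z)<0$. Hence $z>z_1$ and
$$R_0'(z)\le\frac{R_0(z)-R_0(z_1)}{z-z_1}\le\frac{R_0(z)}z.$$
So $(R_0/z)'\le0$ there, while $|e_0|/(\xi z)$ has negative derivative. Thus (C) holds.

### Type III with $b\ge0$

Now $0<\gamma=-1/\tau\le\alpha$. The hypotheses of Theorem 3 are unaffected by multiplying $G$ and $g$ by positive constants. So we may take
$$g=(x-\alpha)(x+\gamma)/x^2,\qquad x^2G'=-x^3+n_2x^2-n_0,\quad n_0>0.$$
With $\rho=G''(\alpha)/g'(\alpha)$, there is a constant $\varsigma$ such that
$$G'=G'(\alpha)+\rho g-(x-\alpha)^2(x+\varsigma)/x^2.$$
The coefficients of $x^{-1}$ and $x^{-2}$ give
$$\rho(\gamma-\alpha)=\alpha^2-2\alpha\varsigma,\qquad \rho\alpha\gamma+\alpha^2\varsigma=n_0.$$
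If $\varsigma\le0$, the first equation forces $\rho<0$ and the second forces $\rho>0$. So $\varsigma>0$.

If $G'(\alpha)\le0$, then $\varphi_R'<\rho<\varphi_L'$, and (0) holds.

If $G'(\alpha)>0$, then $g'>0$ gives
$$\Big(\frac{G'}g\Big)'<-1+\frac{(\alpha+\gamma)(\gamma-\varsigma)}{(x+\gamma)^2}<-\frac{(x-\alpha)(x+\gamma)+(\alpha+\gamma)x}{(x+\gamma)^2}.$$
The last numerator exceeds both $(x-\alpha)(x+\gamma)$ and $\gamma(x-\alpha)$. Dividing by $g$, we obtain
$$\varphi_R''<-\frac{x^2}{(x+\gamma)^2}<-\frac14,\qquad \varphi_L''>-\frac{\gamma x^2}{(x+\gamma)^3}\ge-\frac4{27}.$$
So (B) holds with $\kappa_*=-1/5$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We begin with $A=0$. Suppose $G=x(K-x)(x^2+b_0x+\beta)$, with the quadratic factor positive on $[0,\infty)$. Take
$$m=1,\quad r=\beta,\quad a=1/\beta,\quad b=b_0/\beta,\quad d=\varepsilon\beta,\quad c=\varepsilon(\alpha+b_0+\beta/\alpha).$$
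These parameters are admissible, and (2.1) becomes
$$\dot x=G(x)-y,\qquad \dot y=\varepsilon y\,g_\alpha(x),\qquad g_\alpha=(x-\alpha)(\beta/\alpha-x)/x.\tag{6.1}$$

### Step 1: the isocline

Define $G$ by $G(0)=0$ and
$$G'=-4(x-1)(x-x_1)(x-x_2),\qquad x_1=\nu-\delta,\quad x_2=\nu+\delta.$$
For $\delta=0$ and $1<\nu<4$,
$$G(\nu)=\nu^3(4-\nu)/3>0,\qquad G(2\nu)=8\nu^3(1-\nu)/3<0.$$
So $G$ has exactly one positive zero $K$. It is simple and lies in $(\nu,2\nu)$. Thus $G$ has the required form, with $\beta=4\nu^2/K>K$. These properties persist for small $\delta>0$, and then $0<G(x_1)<G(x_2)<G(1)$.

Put
$$\varrho(x)=|G'/g_1|=\frac{4x\,|x-x_1|\,|x-x_2|}{\beta-x}.$$
Define three integrals of $\varrho\,d\log y$ along the graph $y=G(x)$:

* $S_L(y)$, from level $y$ to $G(1)$ on the branch $0<x<1$;
* $S_R(y)$, from level $y\ge G(x_1)$ to $G(1)$ on the branch $1<x<x_1$;
* $S_F(y)$, from level $y$ to $G(x_2)$ on the branch $x_2<x<K$.

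For $y<G(x_1)$, set $S_R(y)=S_F(y)+S_R(G(x_2))$.

**Claim.** *There are $\nu$, $\delta>0$ and levels*
$$G(1)>y_1>G(x_2)>y_2>G(x_1)>y_3>y_4>y_5>y_6>0$$
*such that*
$$S_R(y_j)>S_L(y_j)\ \ (j=1,3,5),\qquad S_R(G(x_2))<S_L(y_2),\qquad S_R(y_4)<S_L(y_4).\tag{6.2}$$

*Proof.* Consider the continuous function
$$\Psi(\nu,\delta)=S_L(G(x_1))-S_R(G(x_2))-\tfrac12S_F(G(x_1)).$$
For $\delta=0$ and $\nu$ near $1$, all points involved are near $1$, and $\varrho$ is decreasing there up to $x=\nu$. So $\Psi(\nu,0)>0$.

At $(\nu,\delta)=(4,0)$ we have $G=x(4-x)^3$ and $\varrho=4G/((4-x)(16-x))$. At equal heights $\varrho$ is larger on the right, so $S_R(0)>S_L(0)$. Dominated convergence on the left and Fatou's lemma on the right give $\Psi(\nu,0)<0$ for $\nu$ near $4$.

Hence, for small $\delta>0$, $\Psi(\cdot,\delta)$ has a zero $\nu(\delta)$ in a fixed compact subinterval of $(1,4)$. Along some sequence $\delta\to0$, these zeros converge to a value $\nu_*$.

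For the parameters $(\nu_*,0)$, the function $S_L-S_R$ vanishes at $y_*=G(\nu_*)$. Its derivative there is negative, because $\varrho(\nu_*)=0$. It tends to $-\infty$ as $y\to0$, because $\varrho(K)>0$ while $\varrho=O(G)$ near $x=0$. So we can choose $y_1>y_*>y_4>y_5>y_6>0$ satisfying the inequalities in (6.2) for $j=1,4,5$.

These inequalities persist for a small $\delta$ in the sequence. For that $\delta$, the equation $\Psi=0$ gives
$$S_R(G(x_2))<S_L(G(x_1))<S_R(G(x_2))+S_F(G(x_1)).$$
Choose $y_2$ and $y_3$ close to $G(x_1)$. ∎

Fix this $G$. From now on $\varepsilon\to0$, and all estimates are uniform for $|\alpha-1|\le\varepsilon^{3/4}$.

### Step 2: the half-orbits

We use the standard convergence of slow–fast orbits to singular orbits. An orbit moves horizontally to an attracting branch, follows it while $g_1\ne0$, and jumps horizontally at a nondegenerate fold where $g_1\neq0$ (see [KS]). For orbits starting at $(\alpha,y)$ with $0<y<G(1)$, this gives the following description.

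* The backward orbit climbs the branch $0<x<1$.
* If $y>G(x_1)$, the forward orbit climbs the branch $1<x<x_1$.
* If $y<G(x_1)$, the forward orbit climbs the branch $x_2<x<K$, jumps left at level $G(x_2)$, and then climbs the branch $1<x<x_1$.

We treat the final passage near $x=1$ directly. Put $s=z/\varepsilon=\int_\alpha^xg_\alpha$ and write $G=f_\sigma(s)$ on side $\sigma$. By the Morse lemma, $f_{R,L}(s)=\mathcal F(\pm\sqrt s,\alpha)$ with $\mathcal F$ smooth. Therefore
$$f_\sigma'=-\varrho(1)+O\big(\sqrt s+|\alpha-1|/\sqrt s\big),\qquad f_R-f_L=\sqrt s\,\big(C_\alpha(1-\alpha)+O(s)\big),\tag{6.3}$$
where $C_\alpha$ tends to a positive constant.

Fix a small $s_0>0$. On the descending branch, $w=y-f_\sigma(s)>0$ satisfies
$$-dw/ds=\varepsilon y/w+f_\sigma'(s),\qquad w(s_0)=o(1).$$
For $C\varepsilon^{3/2}\le s\le s_0$ with $C$ large, $f'_\sigma$ lies between two negative constants. So $w$ enters a band $w\asymp\varepsilon$ before $s=s_0/2$ and stays in it. On $[0,C\varepsilon^{3/2}]$, both $f_\sigma$ and $y$ vary by $O(\varepsilon^{3/2})$. Thus $w\asymp\varepsilon$ on all of $[0,s_0/2]$.

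In particular, the half-orbits are arcs, and $\Delta$ is defined for all starting levels in $[y_6,y_1]$. We write $\Delta(y)$ for its value at starting level $y$.

The final passage contributes $O(s_0)+o(1)$ to $\varepsilon I=\int f_\sigma'\,dv$. The departure from $x=\alpha$ takes bounded time and contributes $O(\varepsilon)$. On the rest of the orbit $f'_\sigma$ is bounded, so dominated convergence applies. Letting $s_0\to0$, we obtain
$$\varepsilon I\to-S_\sigma(y).\tag{6.4}$$
The convergence is locally uniform, with $y=G(x_1)$ excluded on the right. The same argument applies to orbits starting at other points of height $y$ whose fast fibres lead directly to the branch $1<x<x_1$.

### Step 3: closing one orbit

For the two arcs starting at $y_6$, put $V(s)=v_{+,R}(s)-v_{+,L}(s)$. On $[0,s_0/2]$,
$$-\frac{dV}{ds}=\frac{\varepsilon}{w_Rw_L}\,(f_R-f_L-\tilde yV),\qquad \tilde y\asymp1,\qquad \frac{\varepsilon}{w_Rw_L}\asymp\frac1\varepsilon.$$
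Take $\alpha=1\pm\varepsilon^{3/4}$. By (6.3), on $(0,c'\varepsilon^{3/4}]$ with $c'$ small, $f_R-f_L$ has the sign of $1-\alpha$ and size $\asymp\varepsilon^{3/4}\sqrt s$. Variation of constants shows that $V(0)$ is the sum of a term of that sign and of size $\asymp\varepsilon^{5/4}$, and an error $O(\exp(-c''\varepsilon^{-1/4}))$.

So $\Delta(y_6)$ takes both signs as $\alpha$ varies. Choose $\alpha$ to be a zero that is a limit of values where $\Delta(y_6)<0$.

### Step 4: five sign changes

Measure the terminal point of an arc by
$$W=\int_{\log G(\alpha)}^{v_+}(e^v-G(\alpha))\,dv.$$
Regard $W$ as a function of a point $(z,v)$ on the arc, and take $I$ from that point to the end. The variational equation gives
$$\partial_zW=e^I,\qquad \partial_vW=(y-\varphi(z))\,e^I.\tag{6.5}$$

Let $W_\sigma(y)$ be the value for the arc starting at $(\alpha,y)$, and put $\Omega_\sigma(y)=W_\sigma(y_6)-W_\sigma(y)$. Since $\Delta(y_6)=0$, the sign of $\Delta(y)$ is that of $\Omega_L(y)-\Omega_R(y)$.

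Integrate (6.5) along $x=\alpha$ and use (6.4). Since $S_L$ and $S_R$ decrease on the intervals of integration,
$$-\varepsilon\log\Omega_L(y_j)\to S_L(y_j)\ \ (1\le j\le5),\qquad -\varepsilon\log\Omega_R(y_j)\to S_R(y_j)\ \ (j=3,4,5).$$

For $j=1$, take $y'$ slightly above $y_1$. The right arcs from $y_1$ and $y_6$ cross the level $y'$ at points converging to the branch $1<x<x_1$. Integrating (6.5) between these points gives
$$\Omega_R(y_1)\le\exp\big(-(S_R(y')+o(1))/\varepsilon\big).$$

For $j=2$, take $y_2<y'<y''<G(x_2)$ with $y'$ close to $G(x_2)$. The segment $\{x_1\}\times[y',y'']$ lies outside the right arc from $y_2$ and inside the right arc from $y_6$. Integrating (6.5) along it gives
$$\Omega_R(y_2)\ge\exp\big(-(S_R(y')+o(1))/\varepsilon\big).$$

By (6.2), for small $\varepsilon$ the signs of $\Delta$ at $y_1,\dots,y_5$ are $+,-,+,-,+$. Fix such an $\varepsilon$, and move $\alpha$ slightly so that also $\Delta(y_6)<0$.

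These six strict inequalities persist under small changes of all parameters of (1.1), including $A$. The function $\Delta$ is analytic, so it has at least five isolated zeros at which it changes sign. At three of them it passes from positive to negative in the outward direction, and these cycles attract. Finally, the second zero of $g$ exceeds $K$, so the positive equilibrium is unique. ∎
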